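\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PSC}{\mathbb{PSC}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\lt}{{\L}o\'s-Tarski}
\newcommand{\pf}{\noindent\emph{Proof:} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{An Exact Form of the Generalized {\lt} Theorem over Hereditary Classes of Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sankaran, Adsul and Chakraborty gave a L\"owenheim-Skolem type condition on a class of finite structures under which the first-order sentences preserved under substructures modulo $k$-sized cores are exactly the $\exists^k\forall^*$ sentences. We consider hereditary classes over any finite relational vocabulary, with $k$ ranging over all natural numbers. We show that the condition need only be assumed for $\forall^*\exists^*$ sentences. The conclusion then holds for every property, whether or not it is known to be definable, and it is effective for monadic second-order properties. The condition is necessary for this conclusion, and also for the definability of cores by universal formulae. In particular, the logic-based, effective and well-quasi-ordering hypotheses, which differ in general, coincide on hereditary classes.
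\end{abstract}

\section{Introduction}

The {\lt} theorem identifies the first-order (FO) sentences that are preserved under substructures with the universal sentences \cite{CK}. Sankaran, Adsul and Chakraborty \cite{SAC13} extended it to sentences preserved under those substructures that retain a \emph{core} of at most $k$ elements. Over arbitrary structures these are the $\exists^k\forall^*$ sentences, a fact written $PSC(k)=\exists^k\forall^*$.

The equality fails over the class of all finite structures. For $k=0$ it can be recovered over several sparse classes \cite{ADG}. For general $k$, the main theorem of \cite{SAC} derives it from a property $\cP_{logic}(\cS,k)$ of a class $\cS$: any $k$ elements of a structure lie in a small substructure that FO sentences of a given rank cannot tell from the whole. Stronger conclusions have required stronger hypotheses. Computable bounds make the translation effective, and well-quasi-ordering removes the need for definability \cite{SAC}. A monadic second-order (MSO) version of the property handles MSO sentences \cite{thesis}; see also \cite{DLS}. The paper \cite{SAC} closes by asking whether its implication from well-quasi-ordering is strict, and how the equality is related to the definability of cores.

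We prove that on hereditary classes all these hypotheses are equivalent, and that they follow from the fragment of $\cP_{logic}$ that concerns $\forall^*\exists^*$ sentences. They hold exactly when every property with $k$-sized cores is $\exists^k\forall^*$ definable, and exactly when the cores of FO properties are definable by universal formulae. Each condition is required for all $k$.

The closest structural results concern graphs. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} proved that hereditary graph classes that are well-quasi-ordered with two labels have bounded clique-width. Dumas and Lopez \cite{DL} characterized labelled well-quasi-ordering under bounded clique-width. We follow the same broad route of excluding path-like patterns, finding cuts of small rank, and decomposing. Our hypothesis, however, provides no labels or constants with which to mark a pattern, and our relations have arbitrary arity. Most of the work lies in detecting the patterns under these restrictions.

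Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the main theorem. Section~\ref{sec:arrays} studies indiscernible arrays, which Section~\ref{sec:cuts} uses to decompose finite structures. Section~\ref{sec:rel} completes the proof. The three lemmas that exclude patterns are proved in the appendices.

\section{Notation and Preliminaries}\label{sec:prelim}

Fix a finite vocabulary $\tau$ of predicate symbols, and a bound $r\ge2$ on their arities. Substructures are induced, and are identified with their universes. Throughout, $\cS$ is an isomorphism-closed class of finite $\tau$-structures. It is \emph{hereditary} if it is closed under substructures. A possibly infinite structure is \emph{$\cS$-like} if all its finite substructures lie in $\cS$.

\emph{Type} means quantifier-free type. We write $\bar a\sim_C\bar b$ if $\bar a$ and $\bar b$ have the same type over $C$. This can be checked on $r$ elements at a time. A tuple is \emph{short} if its length is at most $r$. Corresponding finite sets are listed in corresponding order when used as tuples.

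Let $\mathcal C\subseteq\cS$ be closed under isomorphism. A subset $W$ of $A\in\cS$ is a \emph{core} for $\mathcal C$ if every substructure of $A$ that lies in $\cS$ and contains $W$ belongs to $\mathcal C$. We write $\mathcal C\in\PSC(k)$ if every member of $\mathcal C$ has a core of size at most $k$. We write $\mathcal C\in PSC(k)$ if $\mathcal C$ is moreover FO definable over $\cS$.

We say that \emph{$k$-cores are universally definable} if for every $\mathcal C\in PSC(k)$ there is a universal formula $\chi(x_1,\dots,x_k)$ that holds of a tuple in a structure of $\cS$ exactly when its entries form a core. Then $\exists\bar x\,\chi$ defines $\mathcal C$, so $PSC(k)=\exists^k\forall^*$ over $\cS$.

The following properties come from \cite{SAC}.
\begin{itemize}
\item $\cP_{logic}(\cS,k)$: there is a function $f$ such that for all $m$, all $A\in\cS$ and all $W\subseteq A$ with $|W|\le k$, some $B\in\cS$ with $W\subseteq B\subseteq A$ and $|B|\le f(m)$ agrees with $A$ on FO sentences of rank $m$.
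\item $\cP^{comp}_{logic}(\cS,k)$: the same, with $f$ computable. Its analogue for MSO sentences is $\cP^{comp}_{MSO}(\cS,k)$.
\item $\cP_{wqo}(\cS,k)$: the expansions of members of $\cS$ by $k$ constants are well-quasi-ordered (w.q.o.) by embedding.
\end{itemize}
The class $\cS$ is \emph{labelled w.q.o.}\ if it stays w.q.o.\ when elements are labelled from any fixed w.q.o., each label having to map to a greater or equal one \cite{Pouzet}.

\begin{theorem}[\cite{SAC}]\label{thm:old}
Over any class $\cS$, the following hold.
\begin{enumerate}
\item If $\cP_{logic}(\cS,k)$ holds, then $PSC(k)=\exists^k\forall^*$ and $k$-cores are universally definable.
\item If $\cP_{wqo}(\cS,k)$ holds, then $\PSC(k)=\exists^k\forall^*$ and $\cP_{logic}(\cS,k)$ holds.
\end{enumerate}
\end{theorem}
Part 1 is Theorem 3.7 of \cite{SAC} with the remark after it. Part 2 combines Propositions 3.4 and 4.1 there.

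We freely use compactness, Ramsey's theorem and its product form, and Skolem hulls of indiscernibles \cite{CK}.

\section{A Third Property of Classes of Structures}\label{sec:main}

\begin{defn}
The property $\cP_{\forall\exists}(\cS,k)$ holds if for every $\forall^*\exists^*$ sentence $\psi$ there is a number $p$ as follows. Whenever $A\in\cS$ satisfies $\psi$ and $W\subseteq A$ has size at most $k$, some $B\in\cS$ with $W\subseteq B\subseteq A$ and $|B|\le p$ satisfies $\psi$.
\end{defn}

Our main result is the following.

\begin{theorem}\label{thm:main}
For a hereditary class $\cS$ of finite $\tau$-structures, the following are equivalent.
\begin{enumerate}
\item $\cP_{\forall\exists}(\cS,k)$ holds for all $k$.
\item $\cP_{logic}(\cS,k)$ holds for all $k$.
\item $\cP^{comp}_{MSO}(\cS,k)$ holds for all $k$.
\item $\cP_{wqo}(\cS,k)$ holds for all $k$.
\item $\cS$ is labelled w.q.o.
\item $\PSC(k)=\exists^k\forall^*$ over $\cS$ for all $k$.
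\item $PSC(k)=\exists^k\forall^*$ over $\cS$, with universally definable $k$-cores, for all $k$.
\end{enumerate}
In each condition, ``all $k$'' may be replaced by ``infinitely many $k$''.
\end{theorem}

\pf The implications $(5)\Rightarrow(4)$ and $(3)\Rightarrow(2)\Rightarrow(1)$ are immediate. Theorem~\ref{thm:old} gives $(4)\Rightarrow(2)$, $(4)\Rightarrow(6)$ and $(2)\Rightarrow(7)$.

The properties in (1)--(4) pass from $k$ to smaller values. So to derive (1) from (6) or (7), we may fix a $\forall^j\exists^*$ sentence $\psi$ and take any large $k\ge j$ at which the assumption holds. Note that $\neg\psi\in PSC(k)$.

Assume (6). Call a model $A\in\cS$ of $\psi$ \emph{critical} if it has a subset of size at most $k$ that lies in no proper substructure satisfying $\psi$. Adding any isomorphism-closed family of critical structures to the models of $\neg\psi$ gives a class in $\PSC(k)$. There are only countably many sentences, so there are only finitely many critical structures up to isomorphism. This gives (1).

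Assume (7), and let $\chi$ define the cores for $\neg\psi$ using $p$ universal quantifiers. In a model of $\psi$, every $k$-tuple fails $\chi$. It therefore fails $\chi$ in a substructure of size at most $k+p$, and is not a core of that substructure. This gives (1) again.

The remaining implications $(1)\Rightarrow(3)$ and $(1)\Rightarrow(5)$ are Propositions~\ref{prop:mso} and~\ref{prop:wqo}.\epf

\begin{corollary}
Over a hereditary class satisfying (1), there is an algorithm that converts each MSO sentence defining a class in $\PSC(k)$ into an equivalent $\exists^k\forall^*$ sentence.
\end{corollary}
\pf Let $\varphi$ have rank $m$, and let $p=f(m)$ be the bound from (3). Take $\exists^k\bar x\,\forall^p\bar y\,\theta$, where the quantifier-free formula $\theta$ says that the substructure on $\bar x\bar y$ satisfies $\varphi$.\epf

\emph{From now on, including the appendices, $\cS$ is hereditary and satisfies $\cP_{\forall\exists}(\cS,k)$ for all $k$.} We use this hypothesis through the next lemma.

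\begin{lemma}\label{lem:copy}
For all $k$ and $q\ge r$ there is $p$ as follows. For every $B\in\cS$ and $W\subseteq B$ with $|W|\le k$, there is $X$ with $W\subseteq X\subseteq B$ and $|X|\le p$ such that every $F\subseteq X$ of size at most $q$ has a \emph{faithful copy}. This means an embedding $f:F\to B$ such that, for every $V\subseteq B$ of size at most $q$, the map $f^{-1}$ extends to an embedding $g:f(F)\cup V\to X$.
\end{lemma}
\pf Up to equivalence there are finitely many $\exists^q\forall^q$ sentences. Apply $\cP_{\forall\exists}(\cS,k)$ to the conjunction of the negations of those that are false in $B$. Only finitely many such conjunctions arise, so we obtain $X$ of bounded size whose $\exists^q\forall^q$ sentences all hold in $B$.

Let $\chi(\bar x)$ be the conjunction of the $\forall^q$ formulae true of $F$ in $X$, and let $f(F)$ satisfy $\chi$ in $B$. If some $V$ had no copy over $F$ in $X$, one of these formulae would say so.\epf

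We call $g$ a \emph{pull-back} of $V$. Pulling back $r$ parameters at a time shows that, for $E\subseteq F$ and tuples $\bar a,\bar b$ in $F$,
\begin{equation}\label{eq:tr}
\bar a\sim_{X\setminus E}\bar b\quad\Longrightarrow\quad f(\bar a)\sim_{B\setminus f(E)}f(\bar b).
\end{equation}

\section{Arrays}\label{sec:arrays}

Breaking an indiscernible sequence into independent components is a method from the theory of monadic dependence \cite{Blum,BL}. We develop the quantifier-free version that we need.

An \emph{array} is an $\cS$-like structure on $Q_0\sqcup(\QQ\times J)$ on which every increasing bijection of $\QQ$ acts as an automorphism, fixing $Q_0$. We call $Q_0$ the \emph{base}, the members of $J$ \emph{coordinates}, and $\{i\}\times J$ \emph{row} $i$. For $Y\subseteq J$, put $Y^i=\{i\}\times Y$. Let $C$ consist of the base and the rows outside $[0,1]$.
\begin{itemize}
\item A pair $(Y,Z)$ of disjoint sets of coordinates is a \emph{split} if $Y^0Z^0\sim_CY^0Z^1$.
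\item Sets $Y,Z$ of coordinates \emph{commute} if $Y^0Z^1\sim_CY^1Z^0$.
\item A finite nonempty set is \emph{irreducible} if it has no split into two nonempty parts. A \emph{link} is an irreducible set of size at most $r$.
\end{itemize}
Thus the type of a finite configuration does not change if we separate a row into two adjacent rows along a split, or exchange adjacent rows whose contents commute.

Splitting and commuting pass to subsets, and a failure of either is witnessed by at most $r$ elements. Hence the union of two intersecting irreducible sets is irreducible. Repeated splitting breaks a finite set into its maximal irreducible subsets. Two sets commute exactly when all their links do.

Let $\Gamma$ be the graph on links in which two links are adjacent if they intersect or fail to commute. Its components partition $J$, and we also call the resulting sets of coordinates components. Call $K\subseteq J$ \emph{free} if applying an increasing bijection of $\QQ$ to $\QQ\times K$ alone always gives an automorphism.

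\begin{lemma}\label{lem:free}
A set of coordinates is free if and only if it is a union of components.
\end{lemma}
\pf If $K$ is free, no link meets both $K$ and its complement, and links on opposite sides commute. Conversely, let $K$ be a union of components, and take $r$ elements of the array. Split their rows into links, and move all links inside $K$ above all the others. This preserves the type, and the result does not depend on how the rows of the two parts were interleaved.\epf

\subsection{Components have bounded diameter}

\begin{prop}\label{prop:diam}
In each array, the finite distances in $\Gamma$ are bounded.
\end{prop}

The proof rests on two lemmas, proved in Appendices~\ref{app:chain} and~\ref{app:ladder}. For graphs, the configurations they exclude are forms of the patterns in \cite{BC,DMT}. Given a shortest path $e_1,\dots,e_n$ in $\Gamma$, a \emph{segment} is the union of a run of these links in which consecutive links intersect. Segments are irreducible.

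\begin{lemma}\label{lem:chain}
In each array there is $\ell$ such that no segment with $\ell$ or more links commutes with itself.
\end{lemma}

A \emph{ladder of width $w$} is a sequence $\Sigma_1,\dots,\Sigma_n$ of irreducible sets of size at most $w$ such that, for $s\ne t$, the sets $\Sigma_s$ and $\Sigma_t$ commute exactly when $|s-t|\ge2$.

\begin{lemma}\label{lem:ladder}
In each array and for each $w$, the ladders of width $w$ have bounded length.
\end{lemma}

\noindent\emph{Proof of Proposition~\ref{prop:diam}:} Fix a shortest path $e_1,\dots,e_n$. Form the graph on its segments with at most $\ell+1$ links, joining those that do not commute.

Two such segments sharing $\ell$ links are joined, by Lemma~\ref{lem:chain}. If $e_i$ and $e_{i+1}$ are disjoint, they do not commute, so segments containing them are joined. Hence some path leads from a segment containing $e_1$ to one containing $e_n$. A shortest such path is a ladder of width $r(\ell+1)$.

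Joined segments contain links that fail to commute, so their index ranges are within distance $3$. Lemma~\ref{lem:ladder} therefore bounds $n$.\epf

\subsection{Components have finitely many types}

\begin{prop}\label{prop:rank}
Let $K$ be a component of an array. The short tuples of $K^0$ have only finitely many types over the complement of $K^0$.
\end{prop}
\pf Since $K$ is free, we may move the other coordinates into the base and assume $J=K$. Suppose there are infinitely many types. We construct an array that violates Proposition~\ref{prop:diam}.

\step{A double array.} By pigeonhole, choose short tuples $\bar x_t,\bar x'_t$ in row $0$ and $\bar y_t$ outside it, for $t\in\mathbb N$, such that $\bar x_t$ and $\bar x'_t$ have the same type over each earlier $\bar y_{t'}$ but not over $\bar y_t$. We can take $\bar y_t$ within the base and the rows $\pm1,\dots,\pm r$.

Fix a coordinate $a$. By Proposition~\ref{prop:diam}, these tuples lie in a subarray $D_t$, with boundedly many coordinates and base elements, in which the coordinates of $\bar x_t\bar x'_t$ are connected to $a$. Ramsey's theorem and compactness replace $(D_t)$ by an indiscernible sequence indexed by $t\in\QQ$.

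Its union $D$ is $\cS$-like. An element of $D$ depends on the row index $i$, on $t$, on both, or on neither. Increasing bijections act independently on the two indices. So $D$ can be read as an \emph{$i$-array} or as a \emph{$t$-array}.

Some $t$-dependent entry $x$ of $\bar x\bar x'$ lies in the same component of the $t$-array as an entry of $\bar y$. Otherwise Lemma~\ref{lem:free} would let us move $\bar x_t\bar x'_t$ to a later value of $t$ while fixing $\bar y_t$. That entry of $\bar y$ has no index $i$, or has $i\ne0$. Acting on $i$, we see that all copies $x_{i,t}$ belong to one component of the $t$-array. They also belong to one component of the $i$-array, namely that of $a$.

\step{A diagonal array.} Identify both index sets with $\mathbb N\times\QQ\times\QQ$, ordered lexicographically, and call the first entry of an index its \emph{block}. Keep all elements with at most one index. Keep those with two indices when these have the form
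\[
i=(j,u,\alpha),\qquad t=(j',u,\beta),\qquad j'\in\{j,j+1\}.
\]
This is an array with row index $u$. Sets of coordinates with no block in common commute and form a split. So a link spans boundedly many blocks, and adjacent links share a block. By Proposition~\ref{prop:diam}, the spans of components are bounded.

Hence, for some $n$, there is a free set $K'$ containing all copies of $x$ with blocks $(0,0)$ and none with blocks $(n,n)$. These conditions are preserved when the indices $\alpha,\beta$ are moved by increasing bijections, separately in each block. They are also preserved under pointwise limits. By the product Ramsey theorem and compactness, we may assume that membership in $K'$ does not depend on $\alpha,\beta$ within the blocks up to $n$.

Now restrict to $u=0$, to $i$ in block $j$, and to $t$ in blocks $j$ and $j+1$, where $j<n$. This gives a copy of $D$, and $K'$ is free in its $i$-array. Indeed, we can move the part in $K'$ to $u=1$, apply any increasing bijection to $\alpha$ there, and move it back. So the copies of $x$ with blocks $(j,j)$ and $(j,j+1)$ are all inside $K'$ or all outside it.

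The same argument for the $t$-array compares $(j,j+1)$ with $(j+1,j+1)$. By induction $K'$ contains the copies with blocks $(n,n)$, a contradiction.\epf

\section{Cuts and decompositions}\label{sec:cuts}

A \emph{frame} in a structure $A$ is a pair of disjoint finite sets $P_L,P_R$. Put $P=P_L\cup P_R$. For disjoint $L,R\subseteq A\setminus P$, we call $(L\mid R)$ a \emph{cut} of $L\cup R$ if
\begin{itemize}
\item every short tuple in $L\cup P_L$ has the same type over $R\cup P_R$ as some tuple in $P_L$, and
\item every short tuple in $R\cup P_R$ has the same type over $L\cup P_L$ as some tuple in $P_R$.
\end{itemize}
These tuples in $P$ are called \emph{representatives}.

\begin{lemma}\label{lem:cuts}
Fix a frame.
\begin{enumerate}
\item[(a)] A pair is a cut if and only if all its restrictions to at most $2r$ elements are cuts.
\item[(b)] For a cut $(L\mid R)$, the types over $P$ of a tuple in $L$ and a tuple in $R$ determine their joint type over $P$.
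\item[(c)] If $(L_1\cup L_2\mid R)$ and $(L_1\mid L_2)$ are cuts, so is $(L_1\mid L_2\cup R)$. The mirror statement also holds.
\item[(d)] The left sides of the cuts of a set are closed under union and intersection.
\end{enumerate}
\end{lemma}
\pf Restrictions of cuts are cuts. Suppose all small restrictions of $(L\mid R)$ are cuts. Take short tuples $\bar x$ in $L\cup P_L$ and $\bar y$ in $R\cup P_R$. Let $\bar p$ be any tuple in $P_L$ with $\bar p\sim_{P_R}\bar x$, and let $\bar q$ in $P_R$ represent $\bar y$ over $\bar x\cup P_L$. Then $\bar x\bar y$, $\bar x\bar q$, $\bar p\bar q$ and $\bar p\bar y$ have the same type. This proves (a) and (b).

For (c), first replace the entries in $R\cup P_R$ by a representative for the first cut, and then use the second cut. For (d), restrict one cut to a side of the other and apply (c).\epf

The next lemma, proved in Appendix~\ref{app:local}, shows that the existence of a cut is also a local matter.

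\begin{lemma}\label{lem:local}
For every $c$ there is $d$ as follows. Let $A\in\cS$ have a frame with $|P|\le c$, and let $U,V\subseteq A\setminus P$ be disjoint. Suppose every subset of $A\setminus P$ of size at most $d$ has a cut with its $U$-elements on the left and its $V$-elements on the right. Then $A\setminus P$ has such a cut.
\end{lemma}

\begin{lemma}\label{lem:bal}
There is $\kappa$ such that, for every $A\in\cS$ and $D\subseteq A$ of size $\kappa$, there are a frame and a cut of $A\setminus P$ with more than $|P|$ elements of $D$ on each side.
\end{lemma}
\pf Suppose there is a counterexample $(A,D)$ for each $\kappa$. Their common FO theory has a model with $D$ infinite. So it has a model $H$ that is the Skolem hull of indiscernibles $a_i\in D$, $i\in\QQ$.

Fix an irrational $\gamma$. Extend the index order by replacing its part above $\gamma$ with $\QQ$ consecutive copies of that part. This gives copies $H_u$ of $H$, for $u\in\QQ$. By indiscernibility their union is an array, whose base consists of the elements common to all copies. We identify $H$ with the base together with row $0$. The $a_i$ with $i<\gamma$ lie in the base.

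For $i>\gamma$, let $K_i$ be the component of the coordinate $a_i$, and put $K=\bigcup_iK_i$. An increasing bijection of the indices above $\gamma$, applied in a single copy, gives an automorphism that moves only that row. Applied in all copies, it permutes the $K_i$, and these permutations act transitively.

Take a short tuple in $K^0$. Move its parts in different components to different nonzero rows, and carry each part into one fixed $K_i$ by an automorphism of its row. This preserves the type over $H\setminus K^0$. By Proposition~\ref{prop:rank}, there are only finitely many such types. Consequently the short tuples of $H\setminus K^0$ also have finitely many types over $K^0$.

Choosing representatives gives a frame and a cut of $H\setminus P$ with infinitely many elements of $D$ on each side. Put $c=|P|$. It is an FO statement that the hypothesis of Lemma~\ref{lem:local} holds for some frame of size $c$ and some $U,V\subseteq D$ of size $c+1$. This statement holds in $H$, hence in one of the counterexamples. There Lemma~\ref{lem:local} gives a contradiction.\epf

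For $Z'\subseteq Z\subseteq A$, let $\mu(Z',Z)$ be the number of types of short tuples of $Z'$ over $A\setminus Z$. Put $\mu(Z)=\mu(Z,Z)$. A \emph{decomposition} of $X\subseteq A$ is a tree of sets obtained by repeatedly dividing $X$ in two until only singletons remain. Its \emph{width} is the largest value of $\mu$ at a node. The next proof adapts the greedy construction of Oum and Seymour \cite{OS}.

\begin{lemma}\label{lem:tree}
There is $\mu_0$ such that every $A\in\cS$ has a decomposition of width at most $\mu_0$.
\end{lemma}
\pf Call $D\subseteq A\setminus X$ a \emph{support} of $X$ if every short tuple outside $X$ has the same type over $X$ as a tuple in $D$. A support of size at most $\kappa$ bounds $\mu(X)$, and $\mu$ is bounded on singletons. The set $A$ has empty support. So let $|X|\ge2$, and let $D$ be a smallest support of $X$, with $|D|\le\kappa$.

If $|D|<\kappa$, split off one element $x$. The rest has support $D\cup\{x\}$.

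If $|D|=\kappa$, take the cut from Lemma~\ref{lem:bal}, and let $L',R'$ be its sides with $P_L,P_R$ added. Then $(D\cap L')\cup P_R$ is a support of $X\cap L'$. Indeed, given a tuple outside $X\cap L'$, replace its part in $R'$ by a representative, then its part outside $X$ by a tuple in $D$, and then its part in $R'$ by a representative again. This support has fewer than $\kappa$ elements. The same holds for $X\cap R'$. By the choice of $D$, both sets are proper subsets of $X$.\epf

Call $Y\subseteq A$ \emph{separated} by a frame if $P_R\subseteq Y\subseteq A\setminus P_L$, and $(A\setminus Y\mid Y)$ becomes a cut once $P$ is removed.

\begin{lemma}\label{lem:long}
There are a constant $c$ and a computable function $M(t)$ as follows. Let $A\in\cS$, and let $X_1\supseteq\dots\supseteq X_{M(t)}$ be subsets with $\mu(X_i)\le\mu_0$. Then there are a subchain $Z_0\supseteq\dots\supseteq Z_t$ and a frame of size at most $c$, with $P_L\subseteq A\setminus Z_0$ and $P_R\subseteq Z_t$, such that for each $1\le i\le t$ the frame separates some $Y_i$ with $Z_{i-1}\supseteq Y_i\supseteq Z_i$.
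\end{lemma}
\pf For $i<j$, count the types of short tuples of $X_j$ over $A\setminus X_i$, and those of $A\setminus X_i$ over $X_j$. Both numbers are bounded in terms of $\mu_0$. By Ramsey's theorem, pass to a long subchain on which both are constant.

Let $P_L,P_R$ contain representatives for the pair formed by its first and last sets. Tuples with distinct types for this pair have distinct types for every other pair. Since the counts agree, $(A\setminus X_i\mid X_j)$, with $P$ removed, is a cut for all $i<j$ in the subchain.

Let $d$ come from Lemma~\ref{lem:local}, and take every $(d+1)$-st set as a $Z_i$. A set of size $d$ misses one of the $d+1$ layers between $Z_{i-1}$ and $Z_i$, so it inherits a cut. Lemma~\ref{lem:local} now gives $Y_i$.\epf

\section{Relations between properties}\label{sec:rel}

\subsection{The effective MSO property}

\begin{prop}\label{prop:mso}
$\cP^{comp}_{MSO}(\cS,k)$ holds for all $k$.
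\end{prop}
\pf Fix $m$, $A\in\cS$ and $W\subseteq A$ with $|W|\le k$. The decomposition from Lemma~\ref{lem:tree} has a strictly decreasing branch of length at least $\log_2|A|$. If this is at least $M(t)$, Lemma~\ref{lem:long} gives separated sets $Y_1\supsetneq Y_3\supsetneq Y_5\supsetneq\cdots$.

For a value of $t$ computable from $m$ and $k$, two of these sets $Y\supsetneq Y'$ satisfy the following. They meet $W$ in the same set, and $Y\cup P$ and $Y'\cup P$, with the elements of $P$ named, agree on MSO sentences of rank $m$.

Delete $Y\setminus Y'$ from $A$. In the $m$-round MSO game between $A$ and the result, the duplicator uses her strategy for $Y$ and $Y'$, and plays the identity elsewhere. This wins by Lemma~\ref{lem:cuts}(b). Repeat until fewer than $2^{M(t)}$ elements remain.\epf

\subsection{Well-quasi-ordering}

We need a way to describe how the types in a set are computed from the types in its parts. An \emph{operation} has finitely many \emph{slots}. Each slot, and the output, has a set of \emph{labels} contained in $\{1,\dots,\mu_0\}$. The operation takes a short sequence of slots, with one label for each slot that occurs, and returns an output label. The sequence records the parts in which the entries of a tuple lie, and each label records the type of the subtuple in that part.

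An embedding of operations is an injection of slots that preserves these data. Operations are composed by substitution into slots. A slot is \emph{neutral} if it has the same labels as the output, and the operation returns the input label on sequences using only that slot. Call a family of operations \emph{tame} if it is w.q.o.\ whenever its slots are decorated from a w.q.o. Finite families are tame.

\begin{lemma}\label{lem:tame}
The compositions of bounded depth from a tame family form a tame family. So do the compositions of any depth that substitute only into neutral slots.
\end{lemma}
\pf For bounded depth, regard the substituted operations as decorations of the top operation, and use induction.

For the second statement we use the argument of Nash-Williams \cite{NW}. Take a bad sequence of decorated compositions in which each term is as small as possible, given the earlier terms. By neutrality, the immediate subcompositions of a term embed in it. By minimality, the set of all these subcompositions is w.q.o. Using them as decorations of the top operations contradicts badness.\epf

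\begin{prop}\label{prop:wqo}
$\cS$ is labelled w.q.o.
\end{prop}
\pf All decompositions in this proof have width at most $\mu_0$. We prove the following by downward induction on $h$.

\begin{quote}
There is a tame family $\mathcal O_h$ as follows. Let $A\in\cS$, and let $X\subseteq A$ have a decomposition. Then $X$ can be partitioned into nodes of some decomposition, each a singleton or with $\mu<h$, so that an operation in $\mathcal O_h$ computes the types of short tuples of $X$ over $A\setminus X$ from the types of their subtuples over the complements of the parts.
\end{quote}
For $h=\mu_0+1$, take $X$ as the only part. For $h=1$ and $X=A$, the slots are the elements of $A$. There are finitely many ways to number the output types, and once this numbering is fixed, embeddings of operations are embeddings of structures. So the case $h=1$ proves the proposition.

Assume the statement for $h+1$. Divide $X$ into its two children and apply the statement to each. Repeat this in every resulting part that has $\mu=h$ and is not a singleton. Call these parts \emph{main nodes}. Each round uses an operation from one tame family.

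Let $Z'$ be a main node and $Z$ the next main node above it. Call $Z'$ a \emph{drop} if $\mu(Z',Z)<h$. Otherwise the natural map from the types of $Z'$ to those of $Z$ is a bijection, and we number the types so that the slot of $Z'$ is neutral.

On each branch, stop at the $M(1)$-th drop. By Lemma~\ref{lem:tame}, the resulting operations, and all their truncations at main nodes, lie in one tame family. It remains to eliminate the parts at which we stopped.

Take one such part, and apply Lemma~\ref{lem:long} to the drops on its branch. We obtain drops $Z_0,Z_1$ and a separated set $Y$ with $Z_0\supseteq Y\supseteq Z_1$. Every short tuple of $Y$ has a representative in $Z_1$. Its type over $A\setminus Y$ is determined by its type over $P_L\subseteq A\setminus Z_0$. Hence $\mu(Y)\le\mu(Z_1,Z_0)<h$.

Change the decomposition as follows.
\begin{itemize}
\item Replace $Z_1$ and each node $Z$ above it by its union with $Y$.
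\item Replace each node $Z$ incomparable with $Z_1$ by $Z\setminus Y$.
\item Below the new node $Y$, use the sets $Z\cap Y$, for $Z$ in the old subtree at $Z_0$.
\end{itemize}
Empty nodes are discarded. No value $\mu(Z)$ increases, and neither does $\mu(Z',Z)$ for nodes of the first two kinds. For the first kind, replace the entries of a tuple that lie in $Y$ by a representative in $P_R\subseteq Z_1$. For the second, replace parameters in $Y$ by a representative in $P_R$, which lies outside $Z$. For the third, replace parameters outside $Y$ by a representative in $P_L$.

Make $Y$ a part, and truncate the operation there. Give each short tuple of $Y$ the label that its representative previously received at $Z_1$. The truncated operation still computes the correct types for $X$. The number of stopped parts has decreased, so we can repeat until none remains.

Finally, in each part choose one tuple of each type, and use its label for all tuples of that type. This does not change the output, and it only composes the operation with unary ones.\epf

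This completes the proof of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Remark:} In the notation of \cite[Section 4]{SAC}, the collections $\Gamma^*_{wqo}$, $\Gamma^*_{logic}$ and $\Gamma^*_{comp}$ therefore have the same hereditary members. Heredity cannot be dropped, since Propositions 4.2 and 4.3 of \cite{SAC} separate the three collections.

\section{Conclusion}

Over hereditary classes in any finite relational vocabulary, small models of $\forall^*\exists^*$ sentences suffice for the generalized {\lt} theorem in its semantic, effective and MSO forms. The condition is necessary for $\PSC(k)=\exists^k\forall^*$ to hold for all $k$, and for $k$-cores to be universally definable for all $k$.

One converse remains open. We have not shown that the FO equalities $PSC(k)=\exists^k\forall^*$ alone, without definability of cores, imply the conditions of Theorem~\ref{thm:main}. Our proof also uses values of $k$ that depend on the class, and does not show that a single value depending only on $\tau$ suffices.

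\appendix

\section{Proof of Lemma~\ref{lem:chain}}\label{app:chain}

We build a structure $B$ with few ends, and show that a faithful copy must send the many ends of a small substructure to ends of $B$.

Suppose that arbitrarily long segments commute with themselves. Take one, with coordinates $u$ and $v$ in its first and last links. Let $J_0$ be a minimal subset of it in which $u$ and $v$ are joined by a chain of intersecting links. Rename so that $e_1,\dots,e_n$ is a shortest such chain. The length $n$ is still arbitrarily large. From here on, all links are subsets of $J_0$.

We have $J_0=\bigcup e_j$, nonconsecutive $e_j$ are disjoint, and a link meeting $e_j$ lies in $e_{j-2}\cup\dots\cup e_{j+2}$. For $z\ne u,v$, let $U(z)$ be the set of coordinates joined to $u$ by chains avoiding $z$. By minimality, $v\notin U(z)$. So $U(z)$ contains the $e_j$ preceding those that contain $z$, and is disjoint from the $e_j$ following them.

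\step{The structure.} Take $R$ copies of $J_0$ in rows inside $(0,1)$, where $R$ is large in terms of $r$. Since $J_0$ commutes with itself, these rows can be permuted arbitrarily over $C$. Moreover, suppose that in some configuration a part of one row is closed under the links present in that row. As in Lemma~\ref{lem:free}, it can then be moved to any empty row.

Let a link be divided into nonempty sets $e',e''$. A \emph{witness} for this division is a short tuple $\bar v$ such that
\[
(e')^i(e'')^i\not\sim_{\bar v}(e')^i(e'')^{i'}
\]
for two rows $i\ne i'$ that avoid $\bar v$. By symmetry, the choice of rows does not matter. Let $Q\subseteq C$ be a minimal finite set such that every division has a witness in the union $B$ of $Q$ and the $R$ rows.

Put $t=5r^2+3r+1$, and fix $2^{3r}(t+1)$ of the rows. Let $W$ consist of $2R+1$ widely spaced windows of $10r(r+3)$ consecutive links $e_j$, taken in each fixed row. Apply Lemma~\ref{lem:copy}, with $q$ large in terms of $r$ and $R$, to obtain $X$. Its size bound $p$ does not depend on $n$ or on the spacing, and we take both much larger than $p$.

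\step{An end of $X$.} For one window, let $e_j$ be the first subsequent link that is incomplete in $X$ in some fixed row. Some $t+1$ fixed rows have the same trace of $X$ on $e_j\cup e_{j+1}\cup e_{j+2}$. If this trace omits a coordinate $m\in e_j\cup e_{j+1}$, let $i_0$ be one of these rows. Otherwise let $i_0$ be a fixed row that omits some $m\in e_j$. In both cases there are $t$ \emph{spare} rows whose traces contain that of row $i_0$ on $U(m)$, from the window onwards.

For $0\le h\le r+1$, choose $z_h\in e_{j-10r(h+1)}$. Let $Y_h$ be the part of $X$ in row $i_0$ with coordinates in $U(m)\setminus(U(z_h)\cup\{z_h\})$. We also write $z_h$ for its copy in row $i_0$. Then $|Y_0|>2r$, and $Y_0\cup\{z_0\}\subseteq Y_h$ for $h\ge1$. Furthermore:
\begin{quote}
$(*)$ In a subset of $X$ that avoids $z_h$, the part in $Y_h$ can be moved to any unused spare row without changing the type.
\end{quote}
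Let $F$ consist of the $z_h$, the $Y_h$, and the copies of the $Y_h$ in the spare rows. Its size is bounded in terms of $r$, so we may assume $R>|F|+r+2$. Let $f$ be a faithful copy of the union of the sets $F$ for all windows. We continue with one window.

\step{The set $f(Y_0\cup\{z_0\})$ avoids $Q$.} Suppose that $f(y)\in Q$ for some $y\in Y_0\cup\{z_0\}$. Take any division and a witness $\bar v$, and choose the rows $i,i'$ outside $f(F)$. Pull back $\bar v$, $(e')^i$, $(e'')^i$ and $(e'')^{i'}$. The result has at most $3r$ elements and avoids some $z_h$ with $h\ge1$. Apply $(*)$ and map back to $B$. Only $\bar v$ changes, and it becomes a witness avoiding $f(y)$. This works for every division, contrary to the minimality of $Q$.

\step{The set $f(Y_0)$ is closed under links avoiding $f(z_0)$.} Suppose that such a link, in row $i$, has a nonempty part $(e')^i$ inside $f(Y_0)$ and a nonempty part $(e'')^i$ outside it. Permute rows so that $i'$ and the rows of a witness $\bar v$ avoid $f(F)$. By the previous step, $\bar v$ then avoids $f(Y_0\cup\{z_0\})$.

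Pulling back and applying $(*)$ gives more than $5r^2$ disjoint tuples $\bar a$ in $f(F)$, each with the same type as $(e')^i$ over $(e'')^i(e'')^{i'}\bar v$. At most $5r^2$ elements of row $i$ share a link with an element of $(e'')^i$, so some $\bar a$ avoids them all. Then $(e'')^i$ can be moved to row $i'$ over $\bar a\bar v$. Hence it can also be moved over $(e')^i\bar v$, which contradicts the choice of $\bar v$.

\smallskip
Since $|Y_0|>2r$, some element of $f(Y_0)$ is joined to $u$ or $v$ in its row by links avoiding $f(z_0)$. So $f(Y_0)$ contains one of the $2R$ copies of $u$ and $v$. But the $2R+1$ windows give disjoint sets $f(Y_0)$, a contradiction.\epf

\section{Proof of Lemma~\ref{lem:ladder}}\label{app:ladder}

We arrange copies of the sets $\Sigma_t$ in nested trees, and show that the set $X$ of Lemma~\ref{lem:copy} must follow a long branch. In this appendix, a \emph{constant} depends only on $\tau$ and $w$.

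Suppose there are arbitrarily long ladders of width $w$. By shrinking the sets, and then passing to a long subinterval, we may assume the following.
\begin{enumerate}
\item[(L1)] For $1<t<n$, each proper irreducible subset of $\Sigma_t$ commutes with $\Sigma_{t-1}$ or with $\Sigma_{t+1}$.
\item[(L2)] No $\Sigma_t$ is larger than $\Sigma_n$.
\end{enumerate}
For $t>1$, let $H_t\subseteq\Sigma_t$ be a smallest set such that $\Sigma_t\setminus H_t$ commutes with $\Sigma_{t-1}$. It is nonempty.

\subsection{The structure}

Let $N$ be a large constant divisible by $w!$. Put $b_1=2$, and $b_t=N/|H_t|$ for $1<t<n$. The numbers $b_n$ and $R$ will be chosen very large. Define words over the letters $1,\dots,n$ by
\[
T_n=n^{b_n},\qquad T_t=T_{t+1}\,(t\,T_{t+1})^{b_t}.
\]
Place the letters of $T_1^R$ at increasing positions in $(0,1)$, and put a copy of $\Sigma_t$ at each letter $t$. From now on a \emph{row of stage $t$} means such a copy, and $\Omega$ is the union of all rows. Stage $n$ is the \emph{last} stage. Each factor $T_t$ in the recursion is a \emph{subtree}. Its $b_t$ rows of stage $t$ form a \emph{node}, whose children are the nodes of its subtrees $T_{t+1}$.

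Let $\bar p^{\,0}_t$ list the copies of $\Sigma_{t-1},\Sigma_t,\Sigma_{t+1}$ at positions $0$ and $1$, together with elements of $C$ that witness every failure of splitting or commuting for subsets of these sets. Its length is at most a constant $\rho$. Let $Q$ be a minimal finite set, avoiding the positions in $(0,1)$, that contains a tuple $\bar p_t\sim_\Omega\bar p^{\,0}_t$ for each $t$. Put $B=Q\cup\Omega$.

Splitting and commuting within $\Omega$ preserve types over $Q$, and the failures just mentioned are visible over $Q$. We need two more facts.
\begin{enumerate}
\item[(Q1)] Let $e$ be a row of stage $t$, and let $\emptyset\ne e'\subseteq e$. No tuple $\bar a$ inside a row of stage $t'$, with $|t-t'|\ge3$, has the same type as $e'$ over $Q\cup(e\setminus e')$.
\item[(Q2)] For $n\ge4$, a tuple in $\Omega$ that contains a row of stage less than $n$ does not have the same type over $Q$ as a last-stage row.
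\end{enumerate}
It suffices to check these with the tuples $\bar p^{\,0}_t$ in place of $Q$. If $e'\ne e$, then $e'$ distinguishes $e\setminus e'$ from its copy at position $1$, whereas $\bar a$ does not. If $e'=e$, it distinguishes the copies of a neighbouring stage at positions $0$ and $1$, whereas $\bar a$ does not. For (Q2), use in the same way a neighbouring stage that is at most $n-2$.

A set $Z$ \emph{reconciles} disjoint tuples $\bar u,\bar u'$ in a structure if they have the same type over the complement of $Z\cup\bar u\cup\bar u'$.

\begin{lemma}\label{lem:large}
Let $\bar u,\bar u'$ list disjoint nonempty unions of rows of stages less than $n$. If $Z\subseteq\Omega$ reconciles them in $B$, then $|Z|\ge N$.
\end{lemma}
\pf Let $e$ be a row of largest stage $t$ in these tuples, say in $\bar u$. Pair the rows of the child just before $e$ with those of the child just after $e$. If $|Z|<N$, some pair contains fewer than $|H_{t+1}|$ elements of $Z$. The coordinates that avoid $Z$ in both of its rows then form a set that does not commute with $\Sigma_t$.

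The two copies of this set have different types over $Q\cup e$. They have the same type over $Q\cup\bar u'$, because all rows between them other than $e$ have stage greater than $t$. So $Z$ does not reconcile $\bar u$ and $\bar u'$.\epf

\begin{lemma}\label{lem:shift}
Let $Z$ be a minimal set reconciling $\bar u,\bar u'$ in $B$. Let $I$ be a set of rows of one last-stage node that avoid $\bar u\bar u'$, and at least $r$ of which avoid $Z$. If these rows are consecutive, or if $\Sigma_n$ commutes with itself, then all of them avoid $Z$.
\end{lemma}
\pf Suppose $z\in Z$ lies in one of them. By minimality, $\bar u$ and $\bar u'$ differ over a short tuple that avoids them and meets $Z$ only in $z$. Move its part in $I$, keeping the order, to rows of $I$ that avoid $Z$. The new tuple avoids $Z$ and still distinguishes $\bar u$ from $\bar u'$.\epf

\subsection{Following a branch}

Let $W$ consist of $\bar p_1$, $\bar p_2$ and the rows of stage at most $3$ in the first tree. Let $X$ and $p$ come from Lemma~\ref{lem:copy}, with $q$ large in terms of $N$. Neither $|W|$ nor $q$ depends on $n$, $b_n$ or $R$. So we may take these three numbers much larger than $p$ and $q$.

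For a constant $c_1$, fixed below independently of $N$, call a node $\sigma$ \emph{sturdy} if the following hold in $X$.
\begin{enumerate}
\item[(S1)] There are tuples $\bar x,\bar x'$ outside $\sigma$, of length at most $w$, with a minimal reconciling set that lies in $\sigma$ and meets every row of $\sigma$.
\item[(S2)] After at most $c_1$ rows of $\sigma$ are discarded, the others lie in $X$, and no two of them are reconciled by fewer than $N$ elements of $\sigma$ and its children.
\end{enumerate}
The child between the first two rows of stage $1$ is sturdy. Indeed, for rows of stages $1$ and $2$ in the first tree, the proof of Lemma~\ref{lem:large} uses only elements of $W$. It gives (S2), and shows that the $N$ elements in the copies of $H_2$ form a minimal set for (S1).

We show that every sturdy node of stage $s\le p+1$ has a sturdy child. This contradicts $|X|\le p$.

So let $\sigma$ be such a node, and put $d=w+\rho+3$. Let $F_0$ consist of $\bar x\bar x'$ and the elements of $X$ of stage at most $s+d$ in the subtree of $\sigma$. For each minimal reconciling set in $F_0$, for two tuples of length at most $w$ in $F_0$, add tuples that witness its minimality in $X$. The resulting set $F$ has size bounded in terms of $N$. Let $f$ be a faithful copy of $F$. By (\ref{eq:tr}), it sends all these minimal reconciling sets to minimal reconciling sets in $B$.

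The \emph{pattern} of a tuple in $\Omega$ records its stages, its coordinates and the relative order of its rows. We use the following repeatedly.
\begin{quote}
(M) Let $I$ be an interval in the subtree of $\sigma$, let $s'\le s+d$, and let $E$ be the part of $X$ in $I$ of stage at most $s'$. Two tuples in $E$ with stages less than $s'$ and the same pattern have the same type over $X\setminus E$. Hence their images have the same type over $B\setminus f(E)$.
\end{quote}
This holds because rows of stage less than $s'$ commute with rows of stage greater than $s'$.

\step{Step 1: most images avoid $Q$.} A \emph{cell} is a row of $\sigma$ together with the subtree following it. It is \emph{clean} if $f$ maps its elements in $X$ of stage at most $s+w+2$ into $\Omega$. We claim that all but a constant number of cells are clean.

Mark the elements of $F_0$ in the subtree that are mapped into $Q$, and include the marks in patterns. There are only a constant number of marked patterns of length at most $\rho$. So the set of those realized in $F_0$ within an initial interval of the subtree grows at only a constant number of cells. Fix any other cell. Then every such pattern that is realized is also realized without using this cell.

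Suppose the cell has a marked element $z$ of stage at most $s+w+2$. For each $t$, choose a stage $s'$ with $s+w+2<s'\le s+d$ at which $f^{-1}(\bar p_t)$ has no element. Replace the part of $f^{-1}(\bar p_t)$ that lies in the subtree and has stage less than $s'$ by a tuple with the same marked pattern that avoids the cell.

This turns $\bar p_t$ into a tuple in $Q\setminus\{f(z)\}$. By (M), it has the same type as $\bar p_t$ over the trees that avoid $f(F)$. Those trees realize every short pattern, so it has the same type over $\Omega$. This contradicts the minimality of $Q$.

\step{Step 2: most images are unions of rows.} Let $\sigma'$ be $\sigma$ or a child of $\sigma$, of stage $s_1$. Let $I$ be an interval in its subtree that is covered by clean cells. Call a row of $\sigma'$ in $I$ \emph{regular} if $f$ maps each maximal irreducible subset of its intersection with $X$ onto a union of rows. We claim that all but at most $c_2$ of these rows are regular, for a constant $c_2$ independent of $N$ and $c_1$.

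For an irregular row, choose such a subset $Y$, and a row $e$ of $B$ that meets $f(Y)$ but is not contained in it. Choose a stage $s'$ with $s_1<s'\le s_1+w$ at which $f^{-1}(e)$ has no element. Let $\bar a$ list the elements of $f^{-1}(e)$ in $I$ of stage less than $s'$.

A given $e$ is chosen for at most $w$ rows. Consider two irregular rows with distinct choices $e,e'$, the same $s'$, and tuples $\bar a,\bar a'$ of the same pattern. By (M),
\[
f(\bar a)\sim_{Q\cup(e\setminus f(\bar a))}f(\bar a').
\]
By (Q1), the stages of $e$ and $e'$ differ by at most $2$. To bound the number of irregular rows, it is now enough to exclude the case that these stages are equal and $f(\bar a),f(\bar a')$ have the same coordinates.

In that case, if $f(\bar a)\ne e$, the display gives a split of $e$, which is impossible. So $f(\bar a)=e$. Then $\bar a$ meets $Y$ without being contained in it. Hence it has two nonempty parts $\bar a_1,\bar a_2$ such that either $\bar a_1$ lies below $\bar a_2$, or they form a split of one row. Divide $\bar a'$ in the same way.

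Exchanging $\bar a$ and $\bar a'$ if necessary, we may assume that $\bar a_1$ lies below $\bar a'_2$. As in (M), $f(\bar a_1)f(\bar a'_2)$ has the same type over $Q$ as $f(\bar a)$. This is again a split of $e$, and the claim follows.

\step{Step 3: the images are not of the last stage.} Count rows in unclean cells as irregular. All but a constant number of rows of $\sigma$ are regular and are retained in (S2). As $N$ is large, there is a run of $(2w^2+1)(w!+1)$ consecutive such rows.

By (M), their images have the same type over $Q$. By (L2) and (Q2), either none of the images contains a last-stage row, or each image is a last-stage row. We exclude the second case. Let $Z$ be the set in (S1). Then $f(Z)$ minimally reconciles $f(\bar x),f(\bar x')$ and meets each of these images. If $\Sigma_n$ commutes with itself, this contradicts Lemma~\ref{lem:shift}. So assume that it does not.

Divide the run into $2w^2+1$ windows of $w!+1$ rows. Each window has two rows $y,y'$ whose images list the coordinates of $\Sigma_n$ in the same order. Let $Z'$ be a minimal set reconciling $y,y'$ in $X$, chosen among the elements of stages $s$ and $s+1$ between them. By (S2), $|Z'|\ge N$. Also $f(Z')\subseteq\Omega$.

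Since $f(Z')$ reconciles $f(y)$ and $f(y')$, each row between these two commutes with $\Sigma_n$ once $f(Z')$ is removed. So every last-stage row between them meets $f(Z')$. Call these the \emph{middle} rows. By minimality, $f(Z')$ lies within the rows of stages $n-1$ and $n$ between $f(y)$ and $f(y')$.

As $b_n>q$, no entire last-stage node lies between $f(y)$ and $f(y')$, and so at most one row of stage $n-1$ does. Hence there are at least $N/w-1$ middle rows, all in the nodes of $f(y)$ and $f(y')$.

Different windows have disjoint sets $Z'$, so a row is a middle row for at most $w$ windows. Choose a window whose middle rows avoid $f(\bar x\bar x')$. Only a constant number of its middle rows meet $f(Z)$. Indeed, such a row either meets the image of an irregular row of $\sigma$, or is contained in the image of a regular one. In the latter case that regular row meets $Z'$, so it belongs to the window.

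As $N$ is large, one of the two nodes, say that of $f(y)$, has $r$ middle rows avoiding $f(Z)$. Apply Lemma~\ref{lem:shift} to $f(y)$ and the middle rows in its node. It shows that $f(y)$ avoids $f(Z)$, a contradiction.

\step{Step 4: a sturdy child.} Take two consecutive rows of the run, and let $\sigma'$ be the child between them. They are reconciled in $X$ by the part of $X$ in the copies of $H_{s+1}$ in $\sigma'$. Let $Z$ now be a minimal reconciling subset of that part.

By Lemma~\ref{lem:large}, applied to the images, $|Z|\ge N$. So $Z$ consists of all $N$ elements of these copies, and (S1) holds for $\sigma'$. By Lemma~\ref{lem:shift}, $f(Z)$ has no last-stage element.

By the minimality of $Z$, the intersection of $X$ with any row of $\sigma'$ fails to commute with $\Sigma_s$. So it has a maximal irreducible subset $Y$ that fails to commute with $\Sigma_s$, and $Y$ meets $Z$. If the row is regular, $f(Y)$ is a union of rows. By (L2), none of them is of the last stage.

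If $Y$ is not the whole row, it commutes with $\Sigma_{s+2}$ by (L1). Two copies of $Y$, in the $i$-th and $j$-th rows of $\sigma'$, are then reconciled by at most $w(|i-j|+1)$ elements of $\sigma'$. If both rows are regular and have this choice of $Y$, Lemma~\ref{lem:large} shows that this number is at least $N$. So each proper subset $Y$ of $\Sigma_{s+1}$ is chosen in at most $2w+1$ regular rows.

Put $c_1=c_2+2^w(2w+1)$. All but at most $c_1$ rows of $\sigma'$ are regular, lie in $X$, and are mapped onto unions of rows of stages less than $n$. Since $\sigma'$ lies in a clean cell, (\ref{eq:tr}) and Lemma~\ref{lem:large} give (S2). Thus $\sigma'$ is sturdy.\epf

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

Suppose the lemma fails for some $c$. Then there are arbitrarily large $A\in\cS$, with a frame and sets $U,V$, such that $A\setminus P$ has no cut of the required kind, while every proper subset has one. We first show that these structures are path-like.

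\step{Atoms.} An \emph{atom} is a nonempty set of size at most $2r$ whose cuts are exactly the two with an empty side. Write $Y\to Y'$ if the atoms $Y,Y'$ intersect, or if $(Y\mid Y')$ is not a cut. In a cut of a set containing both, if $Y$ is on the left then so is $Y'$.

An element is \emph{left-forced} if it lies in $U$, or lies on the left of every cut of some set of size at most $2r$. \emph{Right-forced} is defined in the same way, using $V$.

We claim that $(L\mid R)$ is a cut provided that it respects forced elements and that, among the atoms in $L\cup R$, there is no arrow from one meeting $L$ to one meeting $R$. By Lemma~\ref{lem:cuts}(a), we may assume $|L\cup R|\le2r$.

Take a maximal chain of cuts of $L\cup R$. By Lemma~\ref{lem:cuts}(c,d), it divides the set into left-forced elements, then a sequence of atoms, and then right-forced elements. Each atom lies in $L$ or in $R$. If an atom $Y'\subseteq R$ immediately precedes an atom $Y\subseteq L$, then $(Y\mid Y')$ is a cut, and Lemma~\ref{lem:cuts}(c) lets us exchange them in the chain. Repeated exchanges prove the claim.

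In a large minimal counterexample, no element is forced both ways. There must then be a directed path from an atom with a left-forced element to an atom with a right-forced element. Otherwise the left-forced elements, together with all atoms reachable from atoms containing one, would form the left side of a suitable cut.

Take a shortest such path $(Y_i)$. By minimality, it covers $A\setminus P$ except for two forcing sets of size at most $2r$, so it is long. Restrict to a long interior subpath that avoids those two sets. It has no forced elements, and it has the following properties.
\begin{enumerate}
\item[(C1)] $Y_i\to Y_{i+1}$, and nonconsecutive atoms are disjoint.
\item[(C2)] $(\bigcup_{j\le i}Y_j\mid\bigcup_{j\ge i+4}Y_j)$ is a cut for each $i$.
\item[(C3)] For $z\in Y_i$, the set $\bigcup_jY_j\setminus\{z\}$ has a cut with $Y_j$ on the left for $j\le i-2$, and on the right for $j\ge i+2$.
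\end{enumerate}
Here (C2) follows from the claim, since an offending arrow would shorten the path. For (C3), restrict the cut of $A\setminus(P\cup\{z\})$.

By compactness there is an $\cS$-like structure $P\cup\bigcup_{i\in\mathbb Z}Y_i$ with these properties. The types over $P$ of such sequences form a compact shift-invariant space. Every such space has a uniformly recurrent point, by Birkhoff's theorem \cite{Fur}. So we may assume that the type over $P$ of each finite window recurs with bounded gaps.

\step{Knots.} We show that each $Y_i\cup Y_{i+1}$ lies in a set of bounded size that has no cut with two nonempty sides. If $Y_i\cup Y_{i+1}$ is not itself such a set, then the two atoms are disjoint, $(Y_{i+1}\mid Y_i)$ is a cut, and $(Y_i\mid Y_{i+1})$ is not.

Choose $j\ge i+4$, at bounded distance from $i$, with $Y_j\sim_PY_{i+1}$. If $(Y_j\mid Y_i)$ were a cut, Lemma~\ref{lem:cuts}(b) would give $Y_iY_j\sim_PY_iY_{i+1}$. This is impossible, since $(Y_i\mid Y_j)$ is a cut. So $Y_j\to Y_i$, and the cycle $Y_i\cup\dots\cup Y_j$ is the required set.

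Let $r'$ bound the sizes of these sets. A \emph{knot} is a set of size at most $r'$, disjoint from $P$, with no cut into two nonempty sides. Being a knot depends only on the type over $P$. By (C2), there is $\delta$ such that every knot lies within $\delta$ consecutive atoms. So each element shares knots with at most $\Delta$ elements, for some $\Delta$.

\step{Too many ends.} Let $B=P\cup Y_1\cup\dots\cup Y_n$. Let $B_0$ consist of $P$ and the first and last $\delta+1$ atoms. Choose $\ell$ large in terms of $r$ and $\delta$. Then choose radii $\ell+1=a_0<a_1<\dots<a_{r'}$ as follows: for every $j$ and $h$, the window of radius $a_h$ around $j$ has $\Delta+1$ disjoint copies over $P$ among the indices from $j-a_{h+1}+4$ to $j-a_h-4$.

Let $W$ consist of $P$ and more than $c+4r(\delta+1)$ widely spaced windows, each of $a_{r'}$ atoms. Apply Lemma~\ref{lem:copy} with $q$ large, and take $n$ and the spacing much larger than $p$. After each window there is a first atom $Y_j$ with an element $m\notin X$. Let $F$ be the part of $X$ within radius $a_{r'}$ of $j$.

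Take a faithful copy $f$ of the union of these disjoint sets $F$. Fix one for which $f(F)$ avoids $B_0$. Choose $z\in Y_{j-\ell}$. Let $Y$ be the part of $X$ that is on the right of the cut (C3) for $z$, and on the left of the cut (C3) for $m$. It lies within radius $a_0$ of $j$, and contains $Y_{j-\ell+2}\cup\dots\cup Y_{j-2}$.

We claim that $f(Y)$ is closed under the knots of $B$ that avoid $f(z)$. Suppose such a knot $e$ meets both $f(Y)$ and its complement, and let $g$ be a pull-back of $e\cup P$. Then $g(P)$ avoids $F$. By pigeonhole, there is $h<r'$ such that $g(e)$ has the same part $G$ within radius $a_h$ as within radius $a_{h+1}$.

If $G\ne g(e)$, put $G_1=G$ and $G_2=\emptyset$. If $G=g(e)$, one of the two cuts defining $Y$ restricts to a cut $(G_1\mid G_2)$ of $G$ with nonempty sides. In either case, $G_1$ has $\Delta+1$ disjoint copies in the windows chosen to its left, and these lie in $F$.

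Replace $G_1$ by one of these copies. By (C2) and Lemma~\ref{lem:cuts}(c), both before and after the replacement, the set $g(e\cup P)\setminus P$ is divided by cuts into its far left part, then $G_1$ or its copy, then $G_2$ together with its far right part. By Lemma~\ref{lem:cuts}(b), its type over $P$ is unchanged.

Mapping back to $B$ gives $\Delta+1$ knots that contain the nonempty set $e\setminus f(G_1)$ and have disjoint nonempty remainders. This contradicts the choice of $\Delta$, and proves the claim.

Since $\ell$ is large, some element of $f(Y)$ is more than $2\delta$ atoms away from $f(z)$. A chain of knots avoiding $f(z)$ joins it to an end of $B$. So $f(Y)$ meets $B_0$, contrary to the choice of $F$.\epf

\end{document}
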